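\documentclass[journal,10pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\HBSC}{H_{\mathrm{BSC}}}
\newcommand{\HBEC}{H_{\mathrm{BEC}}}

\begin{document}
\title{Mrs.~Gerber's Lemma and Information Combining\\ with R\'enyi Entropies of All Orders}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The extreme values of the conditional R\'enyi entropy of a modulo-2 sum of independent bits, given the conditional entropies of the summands, are determined for the Arimoto and Cachin entropies of every order $\alpha>0$. Two convexity conjectures of Hirche are proved, and their unspecified thresholds are identified: Mrs.~Gerber's lemma holds exactly for $\alpha\le 3/2$ with the Arimoto entropy and exactly for $\alpha\le(\sqrt{13}-1)/2$ with the Cachin entropy, and in both cases it is reversed exactly for $\alpha\ge2$. At the intermediate orders, the extremal channels are binary symmetric channels mixed with either an erasure or a noiseless output. For a two-parameter family that contains the Shannon, Arimoto, Hayashi, and Cachin entropies, necessary and sufficient conditions are given for the extremality of binary symmetric channels and of binary erasure channels. The two conditions differ, which explains the thresholds that were previously observed numerically.
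\end{abstract}

\section{Introduction}
\IEEEPARstart{A}{ modulo-2} sum of independent bits is harder to estimate from noisy measurements than any of its summands. Bounds on information combining quantify this effect. For the Shannon entropy, fix the conditional entropy of each bit given its measurement. The conditional entropy of the sum is then smallest if the measurement channels are binary symmetric channels (BSCs), and largest if they are binary erasure channels (BECs) \cite{Land,SSZ}. Both statements follow from the convexity property behind Mrs.~Gerber's lemma (MGL) \cite{WZ}.

There are several conditional R\'enyi entropies, including those of Arimoto \cite{Arimoto}, Hayashi \cite{Hayashi}, and Cachin \cite{Cachin}. Alsan \cite{Alsan} proved that BSCs and BECs are extremal for Gallager's function $E_0$, which corresponds to the Arimoto entropy of order $\alpha<1$. Hsu \emph{et al.} \cite{HASC} proved the relevant convexity property for the Arimoto entropy of order $\alpha\ge2$, where the two channels exchange roles. Hirche \cite{Hirche} studied the problem systematically and solved it for the Hayashi entropy. Companion bounds for variable nodes are given in \cite{Alsan,HGT}.

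Two cases are left open in \cite{Hirche}: the Arimoto entropy for $1<\alpha<2$, and the Cachin entropy for $\alpha\ne1$. Let $h_\alpha$ be the binary R\'enyi entropy function, let $\ell_\alpha(p)=(p^\alpha+(1-p)^\alpha)^{1/\alpha}$, and define
\begin{equation}\label{eq:gAC}
g^{\mathrm A}_\alpha(v,w)=\ell_\alpha\big(\ell_\alpha^{-1}(v)*\ell_\alpha^{-1}(w)\big),\qquad
g^{\mathrm C}_\alpha(v,w)=h_\alpha\big(h_\alpha^{-1}(v)*h_\alpha^{-1}(w)\big).
\end{equation}
Convexity and concavity of these functions refer to each argument separately. The following conjectures are made in \cite[Sec.~IV]{Hirche}.
\begin{itemize}
\item \emph{Conjecture A}: There is an $\hat\alpha\in(1,1.5783)$ such that $g^{\mathrm A}_\alpha$ is convex for $0<\alpha<1$ and concave for $1<\alpha\le\hat\alpha$.
\item \emph{Conjecture C}: There is an $\hat\alpha\in(1,1.3863)$ such that $g^{\mathrm C}_\alpha$ is convex for $0<\alpha<\hat\alpha$ and concave for $\alpha\ge2$.
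\end{itemize}
It is also verified numerically in \cite{Hirche} that $g^{\mathrm A}_\alpha$ is neither convex nor concave for $1.58<\alpha<1.97$, and likewise $g^{\mathrm C}_\alpha$ for $1.387<\alpha<1.95$. No candidates for the extremal channels are given there for these orders.

\subsection{Motivation}
The modulo-2 sum describes a check node in belief propagation and the degraded channel of the polar transform \cite{Arikan}. It also describes Boolean masking, where a secret is split into shares that leak separately, and where MGL bounds the total leakage \cite{Masking}. R\'enyi entropies are the natural measures in these settings if one is interested in error exponents or guessing probabilities. A worst-case analysis that replaces an unknown channel by a BSC or a BEC is justified only at those orders for which that channel is extremal.

\subsection{Models for Conditional Entropy}
For $\alpha\in(0,\infty)$ and $t\in\mathbb R$, we consider the exponential mean
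\begin{equation}\label{eq:H}
H_{\alpha,t}(X|Y)=\frac1t\log\sum_yP_Y(y)\,e^{tH_\alpha(X|Y=y)}
\end{equation}
where $H_\alpha$ is the R\'enyi entropy, $H_1$ is the Shannon entropy, and the case $t=0$ is the arithmetic mean. The Arimoto, Hayashi, and Cachin entropies correspond to $t=(1-\alpha)/\alpha$, $t=1-\alpha$, and $t=0$, respectively. Two-parameter entropies of this form are used in \cite{HT}, and exponential means of R\'enyi entropies arise in the axiomatic characterization in \cite{RHT}. We place no restriction on $t$.

\subsection{Summary of Contributions and Organization}
Our results are the following.
\begin{itemize}
\item We find all pairs $(\alpha,t)$ for which BSCs always minimize, or always maximize, the entropy of the sum. We do the same for BECs.
\item We prove Conjectures A and C. The largest admissible values of $\hat\alpha$ are $3/2$ and $(\sqrt{13}-1)/2\approx1.3028$, respectively. The numbers $1.5783$ and $1.3863$ turn out to be the thresholds for the BEC bound, which remains valid after convexity is lost.
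\item We find the extremal channels for $1<\alpha<2$ and $t\le0$. This covers the orders at which convexity fails for the Arimoto and Cachin entropies, so the problem is solved for both at every order and for any number of summands.
\end{itemize}
We use three known ideas: the representation of a channel as a mixture of BSCs \cite{Land,SSZ}, the use of convex envelopes for conditional entropy bounds \cite{WW}, and the reduction of the convexity in MGL to the monotonicity of an elasticity (see, e.g., \cite[Lemma~1]{JA} and the references there). The new steps are to show that this elasticity has at most one turning point for all $(\alpha,t)$, and that the resulting single inflection point survives averaging over the other channels if $1<\alpha<2$ and $t\le0$.

Section~\ref{sec:model} states the problem and the theorems. Section~\ref{sec:mix} reduces the problem to the shape of a scalar function. Section~\ref{sec:compare} compares the three named entropies. The bounds are proved in Section~\ref{sec:direct}, and the necessity of our conditions in Section~\ref{sec:converse}.

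\subsection{Notation}
Logarithms are natural, and random variables take finitely many values. We write $Y^n=(Y_1,\ldots,Y_n)$, $p*q=p(1-q)+(1-p)q$, and $\oplus$ for addition modulo 2. We have $h_\alpha(p)=\frac{1}{1-\alpha}\log(p^\alpha+(1-p)^\alpha)$, extended to $\alpha=1$ by continuity. The inverses of $h_\alpha$ and $\ell_\alpha$ take values in $[0,1/2]$. A continuous function on $[0,1]$ is \emph{convex-concave} if it is convex on $[0,u_0]$ and concave on $[u_0,1]$ for some $u_0\in[0,1]$. The words increasing and decreasing are used in the weak sense unless stated otherwise.

\section{System Model and Extremality Regions}\label{sec:model}
\subsection{System Model}
Fix $n\ge2$. Let $(X_1,Y_1),\ldots,(X_n,Y_n)$ be independent pairs, called sources, in which each $X_i$ is binary but not necessarily uniform. Write
\begin{equation}
H_i=H_{\alpha,t}(X_i|Y_i),\qquad H_\oplus=H_{\alpha,t}(X_1\oplus\cdots\oplus X_n|Y^n).
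\end{equation}
We seek the smallest and largest values of $H_\oplus$ for given $H_1,\ldots,H_n$. Define
\begin{equation}\label{eq:jf}
j(H)=\frac{2^t-e^{tH}}{2^t-1},\qquad f(x)=j\Big(h_\alpha\Big(\frac{1-x}{2}\Big)\Big)
\end{equation}
with $j(H)=1-H/\log2$ for $t=0$. The function $j$ is a decreasing bijection from $[0,\log2]$ to $[0,1]$, and $f$ is an increasing bijection of $[0,1]$. If the $X_i$ are uniform and are all measured through BSCs, or all through BECs, then $H_\oplus$ equals, respectively,
\begin{equation}
\HBSC=h_\alpha\big(h_\alpha^{-1}(H_1)*\cdots*h_\alpha^{-1}(H_n)\big),\qquad
\HBEC=j^{-1}\Big(\prod_{i=1}^nj(H_i)\Big).
\end{equation}

\subsection{Extremality Regions}
The regions are described by the two functions
\begin{equation}
\kappa(\alpha)=\frac{2(3-\alpha-\alpha^2)}{3\alpha},\qquad L(t)=\frac{1-2^{-t}}{t},\quad L(0)=\log2.
\end{equation}

\begin{theorem}\label{th:bsc}
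\emph{(a)} The bound $H_\oplus\ge\HBSC$ holds for all sources if and only if
\[
\alpha\notin(2,3)\ \text{ and }\ t\le\kappa(\alpha).
\]
\emph{(b)} The bound $H_\oplus\le\HBSC$ holds for all sources if and only if
\[
2\le\alpha\le3\ \text{ and }\ t\ge\kappa(\alpha),\qquad\text{or}\qquad \alpha>3\ \text{ and }\ t\ge\frac{1-\alpha}{\alpha}.
\]
\end{theorem}

\begin{theorem}\label{th:bec}
\emph{(a)} The bound $H_\oplus\le\HBEC$ holds for all sources if and only if
\[
\alpha\notin(2,3)\ \text{ and }\ L(t)\ge\frac\alpha2,\qquad\text{or}\qquad 2<\alpha<3\ \text{ and }\ L(t)\ge\frac{\alpha}{\alpha-1}.
\]
\emph{(b)} The bound $H_\oplus\ge\HBEC$ holds for all sources if and only if
\[
2\le\alpha\le3\ \text{ and }\ L(t)\le\frac\alpha2,\qquad\text{or}\qquad \alpha>3\ \text{ and }\ L(t)\le\frac{\alpha}{\alpha-1}.
\]
\end{theorem}

An \emph{erasing BSC} acts as a BSC with some probability and otherwise puts out an erasure. A \emph{revealing BSC} acts as a BSC with some probability and otherwise puts out its input, marked as noiseless.

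\begin{theorem}\label{th:window}
Let $1<\alpha<2$ and $t\le0$. Fix $H_i\in(0,\log2)$, and set $u_i=j(H_i)$ and $\xi_i=f^{-1}(u_i)$. The minimum of $H_\oplus$ is attained by erasing BSCs, and the maximum by revealing BSCs. The two values are given by
\begin{align}
j(\min H_\oplus)&=\max_{x_i\in[\xi_i,1]}\ f(x_1\cdots x_n)\prod_{i=1}^n\frac{u_i}{f(x_i)}\label{eq:min}\\
j(\max H_\oplus)&=\min_{x_i\in[0,\xi_i]}\ \sum_{\mathcal T\subseteq\{1,\ldots,n\}}f\Big(\prod_{i\in\mathcal T}x_i\Big)\prod_{i\in\mathcal T}\lambda_i\prod_{i\notin\mathcal T}(1-\lambda_i)\label{eq:max}
\end{align}
where $\lambda_i=(1-u_i)/(1-f(x_i))$.
\end{theorem}

\begin{remark}
The excluded values of $H_i$ are trivial: a source with $H_i=0$ can be deleted, and $H_i=\log2$ forces $H_\oplus=\log2$.
\end{remark}

\begin{remark}\label{rem:contain}
The region in each part of Theorem~\ref{th:bsc} is contained in the region in the same part of Theorem~\ref{th:bec}; see Section~\ref{sec:directbsc}. In the regions of Theorem~\ref{th:bsc}, the two extreme values of $H_\oplus$ are therefore $\HBSC$ and $\HBEC$.
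\end{remark}

\section{Binary Measurement Channels}\label{sec:mix}
\subsection{Mixtures of BSCs}
Define the bias $B_i=|P_{X_i|Y_i}(0|Y_i)-P_{X_i|Y_i}(1|Y_i)|$. The $B_i$ are independent, and the bias of the sum given $Y^n$ is their product. By (\ref{eq:H}) and (\ref{eq:jf}), we have
\begin{equation}\label{eq:bias}
j(H_i)=\E[f(B_i)],\qquad j(H_\oplus)=\E[f(B_1\cdots B_n)].
\end{equation}
Every finitely supported distribution on $[0,1]$ occurs as the distribution of a bias. To see this, send a uniform bit through a BSC whose crossover probability $(1-B)/2$ is drawn at random and included in the output. The bias is constant for a BSC. It takes values in $\{0,1\}$ for a BEC, in a set $\{0,x\}$ for an erasing BSC, and in a set $\{x,1\}$ for a revealing BSC.

For $c\in[0,1]$, define
\begin{equation}
k_c(u)=f\big(cf^{-1}(u)\big),\qquad q(u)=\big(f^{-1}(u)\big)^2,\qquad \eta(x)=\frac{xf''(x)}{f'(x)}.
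\end{equation}
We call $\eta$ the elasticity. For $c,x\in(0,1)$, we have $k_c'(f(x))=cf'(cx)/f'(x)$ and $q'(f(x))=2x/f'(x)$, so that
\begin{equation}\label{eq:slope}
x\frac{d}{dx}\log k_c'(f(x))=\eta(cx)-\eta(x),\qquad x\frac{d}{dx}\log q'(f(x))=1-\eta(x).
\end{equation}
The functions $k_0$ and $k_1$ are linear. Thus, all $k_c$ are concave if and only if $\eta$ is increasing, and all $k_c$ are convex if and only if $\eta$ is decreasing.

\subsection{The Elasticity}
Write $a=\alpha-1$, $x=\tanh\theta$, and $s(\theta)=\sinh(a\theta)/a$, with $s(\theta)=\theta$ for $a=0$. We compute for $\alpha\ne1$; the resulting formulas extend to $\alpha=1$ by continuity. Let $D(x)=\log2-h_\alpha((1-x)/2)$. Then $D=(\log Q)/a$, where
\[
Q(x)=\frac{(1+x)^\alpha+(1-x)^\alpha}{2}=\frac{\cosh\alpha\theta}{\cosh^\alpha\theta},\qquad
Q'(x)=\frac{\alpha\sinh a\theta}{\cosh^a\theta},\qquad
Q''(x)=\frac{\alpha a\cosh(a-1)\theta}{\cosh^{a-1}\theta}.
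\]
Since $f'=e^{-tD}D'/L(t)$, we obtain
\begin{equation}\label{eq:eta}
\eta=A-(a+t)V
\end{equation}
where
\begin{align}
A&=\frac{xQ''}{Q'}=\frac{\sinh\theta\,\cosh(1-a)\theta}{s(\theta)}=\frac a2\Big(1+\frac{\sinh(2-a)\theta}{\sinh a\theta}\Big)\label{eq:A}\\
V&=xD'=\frac{\alpha\, s(\theta)\sinh\theta}{\cosh\alpha\theta}=\frac{\alpha}{2a}\Big(1-\frac{\cosh(1-a)\theta}{\cosh\alpha\theta}\Big).\label{eq:V}
\end{align}
As $x\to0$, we have $A\to1$, $V\to0$, and
\begin{equation}\label{eq:zero}
\eta(x)\to1,\qquad \frac{f(x)}{x^2}\to\mu:=\frac{\alpha}{2L(t)}.
\end{equation}
Differentiating (\ref{eq:A}) and (\ref{eq:V}) gives
\begin{equation}\label{eq:der}
\frac{dA}{d\theta}=\frac{N(\theta)}{2s(\theta)^2},\qquad \frac{dV}{d\theta}=\frac{\alpha P(\theta)}{2\cosh^2\alpha\theta}
\end{equation}
where $P(\theta)=\sinh2\theta+s(2\theta)>0$ and
\begin{equation}\label{eq:N}
N(\theta)=\frac{(1-a)\sinh2\theta-\sinh2(1-a)\theta}{a}=(2-\alpha)(3-\alpha)\,\nu(\theta).
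\end{equation}
Here, the expansion of the hyperbolic sines gives
\begin{equation}\label{eq:nu}
\nu(\theta)=\sum_{l\ge1}\Big(\sum_{i=0}^{l-1}(2-\alpha)^{2i}\Big)\frac{(2\theta)^{2l+1}}{(2l+1)!}>0.
\end{equation}
Combining (\ref{eq:eta}), (\ref{eq:der}), and (\ref{eq:N}), we have
\begin{equation}\label{eq:R}
\eta'(x)=V'(x)\big(R(x)-t\big),\qquad R=1-\alpha+\frac{(2-\alpha)(3-\alpha)}{\alpha}\,\Psi,\qquad
\Psi=\frac{\nu(\theta)\cosh^2\alpha\theta}{P(\theta)\,s(\theta)^2}.
\end{equation}
Note that $V'>0$ and that $R$ does not depend on $t$.

\subsection{Two Lemmas}
\begin{lemma}\label{lem:psi}
For every $\alpha>0$, the function $\Psi$ is increasing in $\theta$, strictly so if $1\le\alpha\le2$. It tends to $1/3$ as $\theta\to0$. As $\theta\to\infty$, it tends to $\infty$ if $\alpha<3$, and to $(\alpha-1)^2/((\alpha-2)(\alpha-3))$ if $\alpha>3$.
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:psi}.
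\end{IEEEproof}

Since $1-\alpha+(2-\alpha)(3-\alpha)/(3\alpha)=\kappa(\alpha)$, Lemma~\ref{lem:psi} shows that on $(0,1)$ the function
\begin{equation}\label{eq:range}
R\ \begin{cases}
\text{increases from $\kappa(\alpha)$ to $+\infty$}&\text{if }0<\alpha<2\\
\text{is constant and equal to $\kappa(\alpha)$}&\text{if }\alpha\in\{2,3\}\\
\text{decreases from $\kappa(\alpha)$ to $-\infty$}&\text{if }2<\alpha<3\\
\text{increases from $\kappa(\alpha)$ to $(1-\alpha)/\alpha$}&\text{if }\alpha>3.
\end{cases}
\end{equation}
Set $\sigma=-1$ if $2<\alpha<3$, and $\sigma=1$ otherwise. Then $\sigma R$ is increasing. By (\ref{eq:R}), there is an $x_0\in[0,1]$ such that
\begin{equation}\label{eq:valley}
\sigma\eta\text{ is decreasing on }(0,x_0)\text{ and increasing on }(x_0,1).
\end{equation}

\begin{lemma}\label{lem:shape}
\emph{(a)} For all $\alpha$, $t$, and $c$, the functions $\sigma k_c$ and $\sigma q$ are convex-concave.

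\emph{(b)} If $1<\alpha<2$ and $t\le0$, then $u\mapsto\E[k_C(u)]$ is convex-concave for every random variable $C$ with values in $[0,1]$.
\end{lemma}
\begin{IEEEproof}
Set $\eta(0)=1$, and consider $\delta(x)=\sigma\eta(cx)-\sigma\eta(x)$ for $c\in[0,1)$. By (\ref{eq:valley}), the function $\delta$ is nonnegative where $x\le x_0$, decreasing where $cx\le x_0\le x$, and nonpositive where $x_0\le cx$. It is therefore nonnegative up to some point and nonpositive afterwards. Part (a) follows from (\ref{eq:slope}), where the case $c=0$ gives the claim for $q$. An average of convex-concave functions need not be convex-concave, so part (b) requires a separate argument; see Appendix~\ref{app:avg}.
\end{IEEEproof}

\section{Entropy Comparisons}\label{sec:compare}
\subsection{Arimoto Entropy}
\begin{corollary}
The function $g^{\mathrm A}_\alpha$ is convex for $\alpha\in(0,1)\cup[2,\infty)$, concave for $1<\alpha\le3/2$, and neither for $3/2<\alpha<2$. In particular, Conjecture A holds. For the Arimoto entropy, the bound $H_\oplus\le\HBEC$ holds for all sources if and only if $\alpha\le\alpha_{\mathrm A}$, where $\alpha_{\mathrm A}\approx1.578$ is the unique solution $\alpha>1$ of $2^{2-1/\alpha}=\alpha+1$.
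\end{corollary}
\begin{IEEEproof}
For $t=(1-\alpha)/\alpha$, we have
\[
\kappa(\alpha)-t=\frac{(3-2\alpha)(1+\alpha)}{3\alpha}.
\]
By (\ref{eq:R}) and (\ref{eq:range}), $\eta$ is increasing for $\alpha\le3/2$, decreasing for $\alpha\ge2$, and not monotone otherwise. Moreover, $\ell_\alpha((1-x)/2)=2^t-(2^t-1)f(x)$ is an affine function of $f(x)$ whose slope is negative for $\alpha<1$ and positive for $\alpha>1$. Hence $g^{\mathrm A}_\alpha$ has the same curvature as the functions $k_c$ if $\alpha>1$, and the opposite curvature if $\alpha<1$. This proves the first claim.

The BEC bound holds for $\alpha\le1$ by Remark~\ref{rem:contain}. For $\alpha>1$, set $y=-t\in(0,1)$, so that
\[
\frac{L(t)}{\alpha}=(1-y)\int_0^{\log2}e^{yz}\,dz.
\]
The logarithmic derivative of the right-hand side is at most $-1+\log2<0$. Thus, $L(t)/\alpha$ decreases strictly from $\log2$ to $0$, and it equals $1/2$ exactly at $\alpha_{\mathrm A}$. Since $\alpha/(\alpha-1)>\alpha/2$ for $2<\alpha<3$, the second claim follows from Theorem~\ref{th:bec}(a).
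\end{IEEEproof}

\subsection{Cachin Entropy}
\begin{corollary}
Let $\alpha_{\mathrm C}=(\sqrt{13}-1)/2$. The function $g^{\mathrm C}_\alpha$ is convex for $0<\alpha\le\alpha_{\mathrm C}$, concave for $\alpha\ge2$, and neither for $\alpha_{\mathrm C}<\alpha<2$. In particular, Conjecture C holds. For the Cachin entropy, the bound $H_\oplus\le\HBEC$ holds for all sources if and only if $\alpha\le2\log2\approx1.3863$.
\end{corollary}
\begin{IEEEproof}
Here $t=0$, and $\kappa(\alpha)\ge0$ if and only if $\alpha\le\alpha_{\mathrm C}$. By (\ref{eq:R}) and (\ref{eq:range}), $\eta$ is increasing for $\alpha\le\alpha_{\mathrm C}$, decreasing for $\alpha\ge2$, and not monotone otherwise. Since $h_\alpha((1-x)/2)=(1-f(x))\log2$, the curvature of $g^{\mathrm C}_\alpha$ is opposite to that of the functions $k_c$. The last claim is Theorem~\ref{th:bec}(a) with $L(0)=\log2$.
\end{IEEEproof}

\subsection{Hayashi Entropy}
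For $t=1-\alpha$, the difference $R-t$ in (\ref{eq:R}) has the sign of $(2-\alpha)(3-\alpha)$. We thus recover the result of \cite{Hirche}, including the identities $H_\oplus=\HBSC=\HBEC$ at $\alpha=2$ and $\alpha=3$. Table~\ref{tab} lists extremal channels for the three entropies.

\begin{table}[ht]
\centering
\caption{Channels that attain the extreme values of $H_\oplus$.}\label{tab}
\begin{tabular}{|l|l|l|l|}
\hline
Entropy & Orders & Minimum & Maximum\\
\hline
Arimoto & $0<\alpha\le3/2$ & BSC & BEC\\
 & $3/2<\alpha\le\alpha_{\mathrm A}$ & erasing BSC & BEC\\
 & $\alpha_{\mathrm A}<\alpha<2$ & erasing BSC & revealing BSC\\
 & $\alpha\ge2$ & BEC & BSC\\
\hline
Cachin & $0<\alpha\le\alpha_{\mathrm C}$ & BSC & BEC\\
 & $\alpha_{\mathrm C}<\alpha\le2\log2$ & erasing BSC & BEC\\
 & $2\log2<\alpha<2$ & erasing BSC & revealing BSC\\
 & $\alpha\ge2$ & BEC & BSC\\
\hline
Hayashi & $\alpha\notin(2,3)$ & BSC & BEC\\
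 & $2\le\alpha\le3$ & BEC & BSC\\
\hline
\end{tabular}
\end{table}

\section{Proofs of the Bounds}\label{sec:direct}
\subsection{Sufficiency Proof for Theorem~\ref{th:bsc}}\label{sec:directbsc}
By (\ref{eq:range}), the condition in part (a) is $t\le\inf R$. It is therefore equivalent to $\eta$ being increasing, i.e., to the concavity of all $k_c$. Similarly, the condition in part (b) is $t\ge\sup R$, and it is equivalent to the convexity of all $k_c$.

Consider part (a). Set $C=B_2\cdots B_n$ and $\xi_i=f^{-1}(j(H_i))$. By (\ref{eq:bias}) and Jensen's inequality, we have
\[
j(H_\oplus)=\E[k_C(f(B_1))]\le\E[k_C(j(H_1))]=\E[f(\xi_1B_2\cdots B_n)].
\]
Repeating this step for $B_2,\ldots,B_n$ gives $j(H_\oplus)\le f(\xi_1\cdots\xi_n)=j(\HBSC)$. Since $j$ is decreasing, we obtain $H_\oplus\ge\HBSC$. For part (b), all inequalities are reversed.

If $k_c$ is concave, it lies above its chord, i.e., $f(cx)\ge f(c)f(x)$. If it is convex, the opposite inequality holds. Together with the first paragraph of Section~\ref{sec:directbec}, this proves Remark~\ref{rem:contain}.

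\subsection{Sufficiency Proof for Theorem~\ref{th:bec}}\label{sec:directbec}
\subsubsection{Overview}
If $f(cx)\ge f(c)f(x)$ for all $c,x\in[0,1]$, then (\ref{eq:bias}) and independence give $H_\oplus\le\HBEC$. The converse follows by choosing two BSCs and $n-2$ noiseless channels. The same equivalence holds with both inequalities reversed. We thus need to decide when each of the statements
\begin{align}
\sigma\big(f(cx)-f(c)f(x)\big)&\ge0\quad\text{for all }c,x\in[0,1]\label{eq:S0}\\
\sigma\big(f(cx)-f(c)f(x)\big)&\le0\quad\text{for all }c,x\in[0,1]\label{eq:S1}
\end{align}
is true. The first is decided by the behavior of $f$ at $0$, and the second by its behavior at $1$.

Define
\begin{equation}\label{eq:eps}
\varepsilon=\frac{xf'}{f},\qquad \omega=(1+\eta)f-xf',\qquad\text{so that}\qquad x\varepsilon'=\frac{\varepsilon\,\omega}{f},\qquad \omega'=\eta'f.
\end{equation}
Values at $x=1$ denote limits from the left. For $\alpha>1$, we have $V(1)=\alpha/(2a)$ and $f'(1)=2^{-t}V(1)/L(t)=V(1)(1/L(t)-t)$. Hence $\omega(1)=1+A(1)-aV(1)-V(1)/L(t)$. By (\ref{eq:A}), $A(1)$ equals $\infty$, $1$, or $a/2$ according as $1<\alpha<2$, $\alpha=2$, or $\alpha>2$. We obtain
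\begin{equation}\label{eq:omega}
\omega(1)=\begin{cases}
+\infty&\text{if }1<\alpha<2\\
1-1/L(t)&\text{if }\alpha=2\\
\frac12\big(1-\frac{\alpha}{(\alpha-1)L(t)}\big)&\text{if }\alpha>2.
\end{cases}
\end{equation}
Using (\ref{eq:zero}), (\ref{eq:omega}), and $\alpha/(\alpha-1)=\alpha/2$ at $\alpha=3$, Theorem~\ref{th:bec} amounts to the two equivalences
\begin{equation}\label{eq:equiv}
(\ref{eq:S0})\iff\sigma(1-\mu)\ge0,\qquad\qquad (\ref{eq:S1})\iff\alpha\ge2\text{ and }\sigma\omega(1)\le0.
\end{equation}
We prove the implications from right to left here, and the others in Section~\ref{sec:converse}.

\subsubsection{Proof}
Let $g$ be convex-concave with $g(0)=0$, and suppose its right derivative satisfies $g'(0)\ge g(1)$. Then
\begin{equation}\label{eq:chord}
g(u)\ge g(1)u\quad\text{for all }u\in[0,1].
\end{equation}
Indeed, on the convex part we have $g(u)\ge g'(0)u\ge g(1)u$. On the remaining interval, $g(u)-g(1)u$ is concave and is nonnegative at both endpoints.

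\emph{Statement (\ref{eq:S0})}: Suppose $\sigma(1-\mu)\ge0$. We apply (\ref{eq:chord}) twice, as permitted by Lemma~\ref{lem:shape}(a). First, by (\ref{eq:zero}), the function $g=\sigma q$ satisfies $g'(0)=\sigma/\mu\ge\sigma=g(1)$. Choosing $u=f(c)$ gives $\sigma c^2\ge\sigma f(c)$. Second, the function $g=\sigma k_c$ satisfies $g'(0)=\sigma c^2\ge\sigma f(c)=g(1)$. Choosing $u=f(x)$ gives (\ref{eq:S0}).

\emph{Statement (\ref{eq:S1})}: Suppose $\alpha\ge2$ and $\sigma\omega(1)\le0$. By (\ref{eq:valley}) and (\ref{eq:eps}), $\sigma\omega$ first decreases and then increases. Since $\omega\to0$ as $x\to0$, we have $\sigma\omega\le0$ on $(0,1)$. Thus, $\sigma\varepsilon$ is decreasing by (\ref{eq:eps}). For $c,x\in(0,1]$, we obtain
\[
\sigma\log\frac{f(x)}{f(cx)}=\int_c^1\sigma\varepsilon(xz)\frac{dz}{z}\ge\int_c^1\sigma\varepsilon(z)\frac{dz}{z}=\sigma\log\frac1{f(c)}
\]
which gives (\ref{eq:S1}). The case $cx=0$ is trivial.

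\subsection{Proof of Theorem~\ref{th:window}}
Fix all sources except the $i$-th. Set $U=f(B_i)$, and let $C$ be the product of the other biases. By (\ref{eq:bias}), we have $\E[U]=u_i$ and $j(H_\oplus)=\E[K(U)]$, where $K(u)=\E[k_C(u)]$. By Lemma~\ref{lem:shape}(b), $K$ is convex on an interval $[0,u_0]$ and concave on $[u_0,1]$.

\emph{Minimum of $H_\oplus$}: Split each value of $U$ in $(0,u_0)$ between $0$ and $u_0$, preserving its mean. Then merge all values in $[u_0,1]$ into their conditional mean. Both steps preserve $\E[U]$, and neither decreases $\E[K(U)]$. The new variable takes values in $\{0,f(x_i)\}$ for some $x_i\ge\xi_i$, and the value $f(x_i)$ has probability $u_i/f(x_i)$. This is an erasing BSC with the same $H_i$. Applying the replacement for $i=1,\ldots,n$ in turn shows that $j(H_\oplus)$ is at most the right-hand side of (\ref{eq:min}).

\emph{Maximum of $H_\oplus$}: Split each value in $(u_0,1)$ between $u_0$ and $1$, and then merge all values in $[0,u_0]$. Neither step increases $\E[K(U)]$. The new variable takes values in $\{f(x_i),1\}$ for some $x_i\le\xi_i$, and the value $f(x_i)$ has probability $\lambda_i$. Applying the replacement for each $i$ shows that $j(H_\oplus)$ is at least the right-hand side of (\ref{eq:max}).

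Both right-hand sides optimize continuous functions over compact sets, and every point of these sets corresponds to sources with the prescribed entropies. The bounds are therefore attained.

\section{Converses}\label{sec:converse}
\emph{Theorem~\ref{th:bsc}}: Let $B_2=c$ and $B_3=\cdots=B_n=1$ be constant, and let $U=f(B_1)$ be arbitrary. The bound $H_\oplus\ge\HBSC$ then reads $\E[k_c(U)]\le k_c(\E[U])$. If it holds for all sources, every $k_c$ is concave. As shown in Section~\ref{sec:directbsc}, this is equivalent to the condition in part (a). In the same way, the bound in part (b) forces every $k_c$ to be convex.

\emph{Theorem~\ref{th:bec}, statement (\ref{eq:S0})}: Divide (\ref{eq:S0}) by $c^2x^2$ and let $c,x\to0$. By (\ref{eq:zero}), we obtain $\sigma(\mu-\mu^2)\ge0$, i.e., $\sigma(1-\mu)\ge0$.

\emph{Theorem~\ref{th:bec}, statement (\ref{eq:S1})}: For $c,x\in(0,1)$, write (\ref{eq:S1}) as
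\[
\sigma\,\frac{f(x)-f(cx)}{(1-c)f(x)}\ge\sigma\,\frac{1-f(c)}{1-c}.
\]
Letting $c\to1$ gives
\begin{equation}\label{eq:end}
\sigma\varepsilon(x)\ge\sigma\varepsilon(1)\quad\text{for all }x\in(0,1).
\end{equation}
If $\alpha\le1$, then $\sigma=1$ and $V(1)=\infty$ by (\ref{eq:V}). Thus $\varepsilon(1)=\infty$, which contradicts (\ref{eq:end}). Suppose $\alpha>1$, so that $\varepsilon(1)$ is finite. If $\sigma\omega(1)>0$, then $\sigma\varepsilon$ is strictly increasing near $1$ by (\ref{eq:eps}), which again contradicts (\ref{eq:end}). Hence $\sigma\omega(1)\le0$, and (\ref{eq:omega}) gives $\alpha\ge2$. This completes the proof of (\ref{eq:equiv}).

\section{Conclusion}
We determined when BSCs and BECs are extremal for modulo-2 sums under the conditional entropies $H_{\alpha,t}$. The two conjectures of \cite{Hirche} follow, with exact thresholds. For the Arimoto and Cachin entropies, erasing and revealing BSCs are extremal at the remaining orders, so both extreme values are now known for every $\alpha>0$.

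Two questions are not answered here. For pairs $(\alpha,t)$ outside the regions of Theorems~\ref{th:bsc} and~\ref{th:window}, which contain none of the three named entropies, we identify an extreme value only when Theorem~\ref{th:bec} applies. The conjectures in \cite{HGT} on quantum side information are also beyond our method, since (\ref{eq:bias}) requires classical measurements.

\appendices
\section{Proof of Lemma~\ref{lem:psi}}\label{app:psi}
As $\theta\to0$, we have $\nu\sim4\theta^3/3$, $P\sim4\theta$, and $s\sim\theta$, so $\Psi\to1/3$. In each of three ranges of $\alpha$, we write $\Psi$ as a product of positive increasing functions.

We use the following rule \cite{BK}. If $\sum_lc_lz^l$ and $\sum_ld_lz^l$ are entire series over the same index set, $d_l>0$, and $c_l/d_l$ is monotone in $l$, then their quotient is monotone in the same direction for $z>0$. This holds because the numerator of its derivative is $\sum_{l>m}(l-m)(c_ld_m-c_md_l)z^{l+m-1}$. In particular, $\sinh(\beta z)/\sinh(\gamma z)$ is increasing if $\beta\ge\gamma>0$, and so are $\sinh(z)/z$ and $z\coth z$.

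\emph{Case $0<\alpha<1$}: Set $r=1-\alpha\in(0,1)$ and $b=1+r$. By (\ref{eq:N}) and (\ref{eq:R}),
\[
(2-\alpha)(3-\alpha)\Psi=\frac{r^2(\sinh2b\theta-b\sinh2\theta)\cosh^2\alpha\theta}{(r\sinh2\theta+\sinh2r\theta)\sinh^2r\theta}.
\]
Define $\rho=\sinh2\theta/\sinh2r\theta$ and
\[
M=\sinh2b\theta-\sinh2\theta-\sinh2r\theta=4\sinh\theta\,\sinh r\theta\,\sinh b\theta.
\]
Using $2\sinh b\theta\cosh\alpha\theta=\sinh2\theta+\sinh2r\theta$, we obtain
\begin{equation}\label{eq:case1}
(2-\alpha)(3-\alpha)\Psi=2r^2\Big(1-\frac{r\sinh2\theta-\sinh2r\theta}{M}\Big)\cdot\frac{\rho+1}{r\rho+1}\cdot\frac{\sinh\theta}{\sinh r\theta}\cdot\cosh\alpha\theta.
\end{equation}
The last three factors are positive and increasing because $r<1$. The factor in parentheses is then positive because $\Psi>0$. The quotient inside it has the coefficient ratios
\[
\frac{r-r^l}{b^l-1-r^l},\qquad l=3,5,7,\ldots
\]
When $l$ increases by $2$, the numerator is multiplied by at most $1+r^2$, since $r^l\le r^3$. The denominator is multiplied by at least $b^2>1+r^2$. The ratios therefore decrease, and the factor in parentheses is increasing. The last factor in (\ref{eq:case1}) shows that $\Psi\to\infty$.

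\emph{Case $1\le\alpha\le2$}: Here $0\le a\le1$. Expanding $\cosh\alpha\theta=\cosh(\theta+a\theta)$ gives
\begin{equation}
\Psi=\frac12\cdot\frac{\nu(\theta)}{\theta^3}\cdot\Big(1+\frac{s(2\theta)}{\sinh2\theta}\Big)^{-1}\cdot\theta\coth\theta\cdot\big(a\theta\coth a\theta+a\theta\tanh\theta\big)^2
\end{equation}
where $a\theta\coth a\theta=1$ for $a=0$. The factor $\nu/\theta^3$ is increasing by (\ref{eq:nu}), and $s(2\theta)/\sinh2\theta$ is decreasing because $a\le1$. The last two factors are increasing, and $\theta\coth\theta$ increases strictly to $\infty$.

\emph{Case $\alpha>2$}: Set $m=\alpha-2>0$ and $z=m\theta$. We have
\begin{equation}\label{eq:case3}
\Psi=\frac{a^2}{2}\cdot\frac{\nu(\theta)}{\sinh2z-2z}\cdot\frac{(\sinh2z-2z)\cosh z}{\sinh^3z}\cdot\Big(\frac1a+\frac{\sinh2\theta}{\sinh2a\theta}\Big)^{-1}\cdot W
\end{equation}
where
\[
W=\frac{\sinh^3m\theta\,\cosh^2\alpha\theta}{\cosh m\theta\,\sinh^3a\theta\,\cosh a\theta}.
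\]
We check the four nonconstant factors in order. By (\ref{eq:nu}), the first has the coefficient ratios $\sum_{i=1}^lm^{-2i-1}$, which increase in $l$. The second equals
\[
2-2\,\frac{z\cosh z-\sinh z}{\sinh^3z}=2-2\,\frac{\int_0^zy\sinh y\,dy}{\int_0^z3\sinh^2y\cosh y\,dy}.
\]
The quotient of the integrands is $2y/(3\sinh2y)$, which is decreasing. The quotient of the integrals is a running weighted average of this function, so it is also decreasing, and the second factor is increasing. The third factor is increasing because $a>1$.

For the fourth factor, let $\psi(y)=y\coth y$ and $\chi(y)=y\tanh y$. Then
\begin{align*}
\theta\frac{d}{d\theta}\log W&=3\psi(m\theta)-3\psi(a\theta)+\big(\chi(\alpha\theta)-\chi(m\theta)\big)+\big(\chi(\alpha\theta)-\chi(a\theta)\big)\\
&\stackrel{(a)}{\ge}2\big(\psi(m\theta)-2\psi(a\theta)+\psi(\alpha\theta)\big)\stackrel{(b)}{\ge}0
\end{align*}
where $(a)$ holds because $\chi(y)-\psi(y)=-2y/\sinh2y$ is increasing, and $(b)$ holds because $a=(m+\alpha)/2$ and $\psi''(y)=2(y\coth y-1)/\sinh^2y\ge0$.

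It remains to find the limit. As $\theta\to\infty$, we have $P\sim e^{2a\theta}/(2a)$ and $\cosh^2(\alpha\theta)/s^2\sim a^2e^{2\theta}$. If $\alpha<3$, then $a<2$ and $\nu\ge\sinh2\theta-2\theta$ give $\Psi\to\infty$. If $\alpha>3$, then $N\sim e^{2(a-1)\theta}/(2a)$ by (\ref{eq:N}), so $(2-\alpha)(3-\alpha)\Psi\to a^2$.

\section{Proof of Lemma~\ref{lem:shape}(b)}\label{app:avg}
Let $1<\alpha<2$ and $t\le0$. If $t\le\kappa(\alpha)$, then every $k_c$ is concave, and so is their average. Suppose therefore that $t>\kappa(\alpha)$. By Lemma~\ref{lem:psi} and (\ref{eq:R}), there is an $x_0\in(0,1)$ such that $\eta'<0$ on $(0,x_0)$ and $\eta'>0$ on $(x_0,1)$.

\emph{Positivity of $\eta$}: By (\ref{eq:der}), $A$ increases from $1$, and $V$ increases from $0$ to $\alpha/(2a)$. Since $t\le0$, (\ref{eq:eta}) gives
\begin{equation}\label{eq:pos}
\eta\ge1-aV>1-\alpha/2>0.
\end{equation}

\emph{Convexity of $\eta$ on $[x_0,1)$}: By (\ref{eq:eta}) and (\ref{eq:R}), we have $A'=(a+R)V'$ and
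\[
\eta'(x)=A'(x)\Big(1-\frac{a+t}{a+R(x)}\Big).
\]
Since $a+t>a+\kappa(\alpha)>0$, the second factor is nonnegative and increasing on $[x_0,1)$. Using $d\theta/dx=\cosh^2\theta$, the first factor is
\[
A'(x)=\frac{(2-\alpha)(3-\alpha)}{2}\cdot\frac{\nu(\theta)}{\theta^2}\cdot(\theta\coth\theta)^2\cdot\Big(\frac{\sinh\theta}{s(\theta)}\Big)^2
\]
which is positive and increasing because $0<a<1$. Thus, $\eta'$ is nonnegative and increasing on $[x_0,1)$. Let a dot denote the operator $x\,d/dx$. For $x_0\le y<x$, we obtain
\begin{equation}\label{eq:cvx}
0<\eta(x)-\eta(y)\le(x-y)\eta'(x)\le\dot\eta(x)-\dot\eta(y).
\end{equation}

\emph{A two-point inequality}: We claim that if $x>x_0$ and $\eta(x)<1$, then
\begin{equation}\label{eq:two}
\big(\eta(x)-\eta(y)\big)\big(1-\eta(y)\big)<\dot\eta(x)-\dot\eta(y)\quad\text{for all }y\in(0,x).
\end{equation}
For these $y$, the shape of $\eta$ and (\ref{eq:pos}) give $0<1-\eta(y)<1$. If $y\ge x_0$, then (\ref{eq:two}) follows from (\ref{eq:cvx}). If $y<x_0$, then $\eta(y)\ge\eta(x_0)$, so the left-hand side of (\ref{eq:two}) is at most $\eta(x)-\eta(x_0)$. By (\ref{eq:cvx}) and $\dot\eta(x_0)=0$, this is at most $\dot\eta(x)$. The claim follows because $\dot\eta(y)<0$.

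\emph{Single inflection}: The values $C=0$ and $C=1$ contribute only a linear term to $\E[k_C]$. Let $c_1,c_2,\ldots$ be the values of $C$ in $(0,1)$, with probabilities $\pi_i>0$. If there are none, the claim is trivial. Otherwise, the slope of $\E[k_C]$ at $u=f(x)$ is a constant plus
\[
S(x)=\sum_iS_i(x),\qquad S_i(x)=\pi_i\,k_{c_i}'(f(x))>0.
\]
Set $\delta_i=\eta(c_ix)-\eta(x)$. By (\ref{eq:slope}), we have
\[
\dot S=\sum_iS_i\delta_i,\qquad \ddot S=\sum_iS_i\big(\delta_i^2+\dot\eta(c_ix)-\dot\eta(x)\big).
\]
If $x\le x_0$, all $\delta_i$ are positive. If $x>x_0$ and $\eta(x)\ge1$, all $\delta_i$ are negative. Every zero of $\dot S$ therefore satisfies $x>x_0$ and $\eta(x)<1$. At such a point, (\ref{eq:two}) with $y=c_ix$ can be rearranged as
\[
\delta_i^2+\dot\eta(c_ix)-\dot\eta(x)<\big(1-\eta(x)\big)\delta_i.
\]
Multiplying by $S_i$ and summing gives $\ddot S<(1-\eta(x))\dot S=0$. Hence $\dot S$ is positive near $0$ and has a negative derivative at each of its zeros. It thus has at most one zero, after which it is negative. The slope $S$ first increases and then decreases, so $\E[k_C]$ is convex-concave.

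\end{document}
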